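\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On flat Surfaces with Boundary\\ which can be bent smoothly into Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph*{§1}
A strip of paper can be closed up into a cylinder, and a ring with a sector removed can be closed up into a cone, without stretching and without creases. A rectangle that is too wide, however, cannot be closed up into a Möbius band. A surface that is locally isometric to the plane may be far more complicated than these examples: it may have many boundary curves, and its development may overlap itself many times. One may therefore ask when the topological type alone guarantees that such a surface can be placed in space. This paper solves the following problem:\\[2mm]
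\textit{To determine all compact surfaces with boundary on which every flat metric is induced by a smooth embedding in $\R^3$.}\\[2mm]
We shall find that these are exactly the disc and the annulus. Every other surface, including every plane domain with three or more boundary curves, carries a flat metric that has no isometric immersion of class $C^2$, even if self-intersections are allowed.

\paragraph*{§2}
Throughout, a surface is compact and connected and has nonempty boundary. Smooth means $C^\infty$ up to the boundary, and flat means of zero Gaussian curvature. Smoothness matters, since isometric embeddings of class $C^1$ always exist by the theorem of Nash and Kuiper.

The realization of flat metrics in space is treated in Sabitov's monograph.\footnote{I.~Kh.~Sabitov, \textit{Isometric Immersions and Embeddings of Locally Euclidean Metrics}, Reviews in Mathematics and Mathematical Physics 13, Cambridge Scientific Publishers.} The results closest to ours are two theorems of Mikhalev and Sabitov. They embedded in $\R^3$ the flat domains that admit an isometric immersion in the plane,\footnote{S.~N.~Mikhalev and I.~Kh.~Sabitov, \textit{Isometric embeddings of locally Euclidean metrics in $\R^3$ as conical surfaces}, Math. Notes 95 (2014).} which includes the disc, and then the flat annuli whose holonomy is a translation.\footnote{S.~N.~Mikhalev and I.~Kh.~Sabitov, \textit{Isometric embeddings in $\R^3$ of an annulus with a locally Euclidean metric which are multivalued of cylindrical type}, Math. Notes 98 (2015).} Here the holonomy is the motion of the plane by which the development fails to close. In the other direction, Halpern and Weaver showed that a wide Möbius band has no smooth isometric immersion.\footnote{B.~Halpern and C.~Weaver, \textit{Inverting a cylinder through isometric immersions and isometric embeddings}, Trans. Amer. Math. Soc. 230 (1977), 41--70.}

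Among plane domains, this leaves the annuli whose holonomy is a rotation and the domains with three or more boundary curves. As far as I know, neither case has been decided in general. In the first case a cone does not always serve, because the development may cover the centre of the rotation, where the cone would have its vertex. The construction below applies to every annulus and makes no use of the holonomy. It takes from Mikhalev and Sabitov the device of separating overlapping sheets along a plane graph.

\subsection*{First Part of the Solution, derived from shortest Paths}

\paragraph*{§3}
Let $S$ be a flat surface with smooth boundary. Near a boundary curve its metric has the form
\[
dr^2+(1+\kappa(s)r)^2\,ds^2,\qquad r\le 0,
\]
where $s$ is the arc length of the curve, $\kappa$ is its geodesic curvature and $-r$ is the distance from it. The same formula defines a flat metric for small positive $r$. In each collar so added, inscribe a closed geodesic polygon with short sides in a curve $r=\mathrm{const}>0$, and cut along it. We obtain a flat surface $P$ with polygonal boundary, homeomorphic to $S$, whose interior $P^\circ$ contains $S$.

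\paragraph*{§4}
We shall gather $S$ close to a vertical line, and we first decide at what height each part of it is to lie.\footnote{Gathering paper along an axis according to distances is familiar from the uniaxial bases of R.~J.~Lang, \textit{A computational algorithm for origami design}, Proc. 12th Symposium on Computational Geometry (1996). There the creases meet inside the paper, which we must avoid.}

A \textit{chord} of $P$ is an embedded open geodesic segment in $P^\circ$ with both ends on $\partial P$. A \textit{fan} is the image in $P^\circ$ of an open Euclidean triangle under an injective local isometry whose continuous extension sends one vertex, the \textit{apex}, and the opposite side, the \textit{base}, into $\partial P$. The other two sides are the \textit{legs}.

We call a continuous function $f$ on $P^\circ$ a \textit{height} if $P^\circ$ is a disjoint union of finitely many chords and fans, and on each fan
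\begin{equation}\label{height}
f=a\pm r,
\end{equation}
where $a$ is a constant and $r$ is the Euclidean distance from the apex.

In such a decomposition, any point of a leg that falls in $P^\circ$ lies on one of the chords. The chords are disjoint and closed in $P^\circ$, so each maximal open interval of a leg that falls in $P^\circ$ is mapped onto a whole chord. One leg may contain several chords. Each chord is covered by exactly two such intervals, one from each side. By \eqref{height}, the function $f$ is an arc length parameter on every chord.

\paragraph*{§5}
First let $Q$ be a flat disc with polygonal boundary and intrinsic distance $d$. Choose a finite set of boundary points, called \textit{vertices}, that includes all the corners. We shall show that $d(o,\cdot)$ is a height for every vertex $o$.\footnote{The decomposition is the shortest path map of L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir and R.~E.~Tarjan, Algorithmica 2 (1987), 209--233. For shortest paths in polygons that overlap themselves, see J.~Hershberger and J.~Snoeyink, Comput. Geom. 4 (1994), 63--97. We give the argument in the form needed here.}

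The disc $Q$ is simply connected and locally CAT(0), and hence CAT(0).\footnote{M.~Bridson and A.~Haefliger, \textit{Metric Spaces of Non-Positive Curvature}, Springer, 1999, II.4.1 and II.1.4.} Thus any two points $o,q$ are joined by a unique shortest path $[o,q]$, and every locally shortest path is shortest. These paths are straight except at vertices, where the incoming and outgoing segments make an angle of at least $\pi$, measured in $Q$.

For $q\in Q^\circ$, the last boundary point of $[o,q]$ is a vertex $b$. Prolong the segment $bq$ beyond $q$. The prolonged path from $o$ is still shortest, so it has bounded length and reaches the boundary at a first point $e$. This gives a chord $be$ through $q$. By uniqueness of shortest paths, every point of this chord gives the same chord. These chords therefore partition $Q^\circ$, and each is determined by its end $e$. We call them the \textit{chords belonging to $o$}.

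\paragraph*{§6}
Call such a chord \textit{exceptional} if it ends at a vertex, or if it starts at a vertex $b\ne o$ and makes an angle of exactly $\pi$ with $[o,b]$. There are finitely many exceptional chords. Call the others \textit{ordinary}.

An ordinary chord $be$ meets a side of $Q$ transversally at an inner point of that side. If it is turned slightly about $b$, it remains an ordinary chord belonging to $o$ and ends on the same side. Turn it in both directions as long as this holds. Since distinct chords are disjoint, it sweeps out a fan with apex $b$, on which
\[
d(o,\cdot)=d(o,b)+r.
\]

Each leg of this fan continues $[o,b]$ as a shortest path, being a limit of such continuations. Its part in $Q^\circ$ therefore consists of chords belonging to $o$. All of these are exceptional, as the following three cases show.
\begin{itemize}
\item[I.] If the chord is the whole leg and were ordinary, the turning could have been continued.
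\item[II.] If the chord ends before the leg does, a shortest path continues past its end, so that end is a vertex.
\item[III.] If the chord starts after the apex, the fan fills an angle of exactly $\pi$ between it and the incoming path.
\end{itemize}
Hence the fans are the components of the complement of the exceptional chords in $Q^\circ$, and there are finitely many of them. So $d(o,\cdot)$ is a height.

\paragraph*{§7}
Now let $P$ be an annulus. A shortest path between its two boundary curves is the closure of a chord $\sigma$. Cut $P$ along it. We obtain a flat disc $Q$ with two copies of the chord,
\[
\sigma=xy\qquad\text{and}\qquad\sigma'=x'y',
\]
where $x,x'$ come from the first boundary curve and $y,y'$ from the second. No path between the two curves is shorter than $\sigma$, so
\[
d(x,y)\le d(x',y)\qquad\text{and}\qquad d(x,y')\ge d(x',y').
\]
Consequently, on the arc from $y$ to $y'$ that comes from the second boundary curve, there is a point $p$ with
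\[
d(x,p)=d(x',p)=D.
\]
Count $p,x,y,x',y'$ among the vertices. By §6, the three functions
\[
g=d(x,\cdot),\qquad g'=d(x',\cdot),\qquad h=D-d(p,\cdot)
\]
are heights on $Q$. They satisfy
\begin{equation}\label{agree}
g=h\ \text{ on }[p,x],\qquad g'=h\ \text{ on }[p,x'].
\end{equation}
We shall use $h$ between the two paths $[p,x]$ and $[p,x']$, and $g$ and $g'$ on their outer sides.

\paragraph*{§8}
The two paths may touch the boundary and may overlap, so we define these regions with care. Regard $Q$ topologically as a closed disc in a plane. Let $A$ be the boundary arc from $x$ through $y$ to $p$. Let $U$ be the set of points of $Q^\circ\setminus[p,x]$ about which the closed curve $[p,x]\cup A$ has odd winding number. Define $A'$ and $U'$ in the same way from $x'$ and $y'$. Then $U$ is a union of components of $Q^\circ\setminus[p,x]$, and $U'$ is a union of components of $Q^\circ\setminus[p,x']$.

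To see that $U$ and $U'$ are disjoint, take $q\in Q^\circ\setminus[p,x]$. Follow the chord belonging to $p$ from $q$ to its end $e$, and then leave the disc. The closed segment $qe$ misses $[p,x]$, because the shortest path from $p$ to any of its points passes through $q$. In particular $e\ne p,x$. Our route therefore crosses $[p,x]\cup A$ once if $e\in A$, and not at all otherwise. Thus $q\in U$ exactly when $e\in A$. The same holds for $U'$ and $A'$, and $A\cap A'=\{p\}$.

We may therefore put
\[
f=g\ \text{ on }U,\qquad f=g'\ \text{ on }U',\qquad f=h\ \text{ on the rest of }Q^\circ.
\]
This function is continuous by \eqref{agree}.

The chords contained in $[p,x]$ have vertices at both ends, so they are exceptional both for $p$ and for $x$. Every other chord or fan of these two decompositions is connected and misses $[p,x]$. Hence $U$ is a union of chords and fans of the decomposition for $x$, and also of that for $p$. The corresponding statement holds for $U'$. Taking the pieces for $x$ in $U$, those for $x'$ in $U'$, and those for $p$ elsewhere, we see that $f$ is a height on $Q$.

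\paragraph*{§9}
It remains to close the cut. The open side $\sigma$ is either disjoint from $[p,x]$ or contained in it.

In the first case, the points of $Q^\circ$ next to $\sigma$ lie in $U$, so $f=g$ there. In the second case they do not lie in $U$. Nor do they lie in $U'$: that would require $\sigma\subset[p,x']$, hence $x\in[p,x']$, which is impossible because $x\ne x'$ and $d(p,x)=d(p,x')$. So $f=h$ next to $\sigma$, and $h=g$ on $\sigma$ by \eqref{agree}.

In both cases the boundary value of $f$ on $\sigma$ is the arc length measured from $x$. Likewise its boundary value on $\sigma'$ is the arc length measured from $x'$. Thus $f$ is continuous across the cut.

Moreover, in both cases $\sigma$ is part of a shortest path from the vertex, $x$ or $p$, whose decomposition is used next to it. No chord belonging to that vertex can then end at an inner point of $\sigma$, and in particular no base lies on $\sigma$. The same holds for $\sigma'$. All the chords and fans of $f$ are therefore chords and fans of $P$. Adding the chord $\sigma$ to them, we conclude:\\[2mm]
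\textit{Every flat disc and every flat annulus with polygonal boundary has a height.}\\[2mm]
To use this, we must bend each fan so that both its legs become vertical while remaining apart. This is possible once a neighbourhood of the apex has been removed.

\subsection*{Auxiliary Problem}

\paragraph*{§10}
\textit{Let $\Sigma$ be a closed plane sector of angle $2\beta<\pi$, and let $\Sigma_0$ be its part $r_0\le r\le r_1$, where $r_0>0$. For every sufficiently small $w>0$ and every $\delta>0$, to find a smooth isometric embedding}
\[
\Phi\colon\Sigma_0\longrightarrow[0,w]\times[-\delta,\delta]\times\R
\]
\textit{with the following properties, where $\xi$ denotes the distance from a bounding ray and $\zeta$ the coordinate along that ray, measured from the apex:}
\begin{itemize}
\item[I.] \textit{near the first ray, $\Phi=(\xi,0,\zeta)$;}
\item[II.] \textit{near the second ray, $\Phi=(w-\xi,0,\zeta)$;}
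\item[III.] \textit{off the two rays, the first coordinate of $\Phi$ lies strictly between $0$ and $w$.}
\end{itemize}

\subsection*{Solution}

Let $o$ be the apex, and consider the half of $\Sigma$ between the first ray and the bisector. Let $o_1$ be its point at distance $w/4$ from both of these lines. The feet of the two perpendiculars from $o_1$ lie at distance
\[
s=\frac w4\cot\frac\beta2
\]
from $o$. Take $w$ so small that $|o_1-o|<r_0$. Then $\Sigma_0$ misses the quadrilateral formed by $o$, $o_1$ and the two feet.

Use polar coordinates $(t,\varphi)$ about $o_1$, with $\varphi=0$ in the direction of the first ray and $\varphi=\beta$ in the direction of the bisector. On our half of $\Sigma_0$ we have
\[
0<t\le 2r_1,\qquad -\frac\pi2<\varphi<\beta+\frac\pi2.
\]
The points with $\varphi\le0$ lie in the strip of width $w/4$ along the first ray. Those with $\varphi\ge\beta$ lie in the strip of width $w/4$ along the bisector.

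Let $e_1,e_2,e_3$ be the standard basis, and fix $\eta>0$ with $2r_1\eta<\min(\delta,w/4)$. Choose a smooth simple arc $v(\varphi)$ of unit speed on the unit sphere such that
\begin{alignat*}{2}
v(\varphi)&=\sin\varphi\;e_1+\cos\varphi\;e_3
 &&\qquad\text{for }-\tfrac\pi2\le\varphi\le0,\\
|v(\varphi)-e_3|&<\eta
 &&\qquad\text{for }0\le\varphi\le\beta,\\
v(\varphi)&=\sin(\varphi-\beta)\;e_1+\cos(\varphi-\beta)\;v_1
 &&\qquad\text{for }\beta\le\varphi\le\beta+\tfrac\pi2,
\end{alignat*}
where $v_1=(0,\sin\varepsilon,\cos\varepsilon)$ and $\varepsilon>0$ is small.

Such an arc exists. The two prescribed quarter circles are disjoint, and they can be joined smoothly, without crossings, by an S-shaped arc of length $O(\varepsilon)$. This arc can then be lengthened to exactly $\beta$. Indeed, any embedded arc on a surface can be given any greater length inside an arbitrarily thin neighbourhood: replace a subarc by a normal graph of small amplitude and high frequency, and adjust the amplitude by continuity.

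On our half of $\Sigma_0$ put
\[
\Phi=\frac w4\,e_1+s\,e_3+t\,v(\varphi).
\]
Then $|d\Phi|^2=dt^2+t^2d\varphi^2$, so $\Phi$ is isometric. It is injective because $v$ is simple. For $\varphi\le0$ it equals $(\xi,0,\zeta)$. For $0\le\varphi\le\beta$ its first coordinate differs from $w/4$ by less than $w/4$. For $\varphi\ge\beta$ it is the affine map
\begin{equation}\label{middle}
\Phi=\Bigl(\frac w2-\xi'\Bigr)e_1+s\,e_3+(\zeta'-s)\,v_1,
\end{equation}
where $\xi'$ is the distance from the bisector and $\zeta'$ is the coordinate along it. Thus the first coordinate lies in $[0,w/2]$, equals $0$ only on the first ray, and equals $w/2$ only on the bisector. The second coordinate is everywhere less than $\delta$ in absolute value.

Extend $\Phi$ to the other half by symmetry, matching reflection in the bisector with reflection in the plane where the first coordinate is $w/2$. Near the bisector this continues the affine map \eqref{middle}, so the extension is smooth. The two halves lie on opposite sides of that plane, so the extension is injective. It has properties I, II and III.

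\subsection*{Application of the bent Sectors to the Disc and the Annulus}

\paragraph*{§11}
Let $S\subset P^\circ$ be a flat disc or annulus as in §3, and let $f$ be a height on $P$. We record how its fans are joined by drawing a graph.

In each fan draw a short segment perpendicular to the bisector of the apex angle and centred on it. Call this segment the \textit{bar} of the fan; its two ends correspond to the two legs. Join each end by straight segments to the midpoints of the chords on the corresponding leg. The two segments arriving at the midpoint of a chord together form the \textit{link} of that chord. The bars and links make up a finite graph embedded in $P^\circ$. Since $P$ is homeomorphic to a plane domain, this graph is planar.

Redraw the graph in the horizontal plane so that the bars are straight segments and each link is a smooth arc that continues the adjacent bar smoothly at each of its ends. Every vertex of the graph lies on exactly one bar, so it suffices to gather the links at that vertex on the side opposite to the bar. Several links leaving one vertex can have contact of infinite order there and still be otherwise disjoint, as the graphs of the functions $k e^{-1/t}$, $t>0$, do.

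Lengthen the links as in §10 until they all have the same length $2\ell$. By scaling the whole drawing, we may make $\ell$ and the lengths of the bars as small as we please.

\paragraph*{§12}
Consider the closed triangle of a fan with apex angle $2\beta$. Its points that fall in $S$ form a compact set. This set misses the apex, the base, and those points of the legs that fall in $\partial P$. Hence, for sufficiently small $\ell$, each of its points is in one of two situations.
\begin{itemize}
\item[I.] It lies at distance less than $\ell$ from the line of exactly one leg, and the foot of its perpendicular lies on a chord of that leg.
\item[II.] It lies in the sector $\Sigma$ bounded by the inner parallels to the two legs at distance $\ell$. Its distance from the apex of $\Sigma$ is then between positive constants $r_0$ and $r_1$ that do not depend on $\ell$.
\end{itemize}
Fix the scale of the drawing so that this holds for every fan, and so that the length $w$ of each bar is small enough for §10.

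About each bar take the rectangle $[0,w]\times[-\delta,\delta]$, in horizontal coordinates for which the bar is $[0,w]\times\{0\}$. Choose $\delta$ so small that these rectangles are disjoint and meet the links only at the ends of the bars. This is possible because each link leaves the end of a bar in the outward direction.

\paragraph*{§13}
We now define $F\colon S\to\R^2\times\R$.

A point of the first kind is associated with one chord. Let $\xi\in(-\ell,\ell)$ be its signed distance from that chord, and let $z$ be the value of $f$ at the foot of its perpendicular. Since $f$ is an arc length parameter on the chord, $(\xi,z)$ are Euclidean coordinates, valid on both sides of it. Let $c\colon[-\ell,\ell]\to\R^2$ be the link of the chord, parametrized by arc length and oriented so that each side of the chord corresponds to the appropriate end. Put
\begin{equation}\label{link}
F=(c(\xi),z).
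\end{equation}

For a point of the second kind, in a fan where $f=a\pm r$, let $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ be the map of §10 for the sector $\Sigma$. In the horizontal coordinates of the bar, put
\begin{equation}\label{bar}
F=\bigl(\Phi_1,\ \Phi_2,\ a\pm(\Phi_3+\ell\cot\beta)\bigr).
\end{equation}

Both formulas are smooth and isometric. They meet along the bounding rays of the sectors $\Sigma$. A point with coordinate $\zeta$ along such a ray projects to the point of the parallel leg at distance $\zeta+\ell\cot\beta$ from the apex of the fan. So, by properties I and II of §10, near this ray the third coordinate in \eqref{bar} is the coordinate $z$ of \eqref{link}, while the horizontal part runs along the bar with unit speed. Since the link continues the bar smoothly, $F$ is smooth across the ray. Thus $F$ is a smooth isometric immersion.

\paragraph*{§14}
To see that $F$ is injective, consider the horizontal projection of a point of its image.

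If the projection is an inner point of a link, only formula \eqref{link} for that link can produce it. The image then determines $\xi$ and $z$, and these determine the point of $S$. Otherwise the projection lies in exactly one of the rectangles, and only formula \eqref{bar} for that fan can produce it. The point of $S$ is then determined because $\Phi$ is injective.

Since $S$ is compact, $F$ is an embedding. Its horizontal projection can be made arbitrarily small. We have proved:\\[2mm]
\textit{Every smooth flat metric on the closed disc or the closed annulus is induced by a smooth embedding in $\R^3$. The image can be placed within any prescribed distance of a straight line.}

\subsection*{Second Part of the Solution, derived from the straight Lines in the Surface}

\paragraph*{§15}
For the remaining surfaces we use the following classical theorem.\footnote{The straight lines were found by L.~Euler, \textit{De solidis quorum superficiem in planum explicare licet} (1772), translated in arXiv:1810.00173. For class $C^2$, and for their continuation to the boundary, see P.~Hartman and L.~Nirenberg, \textit{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959), 901--920. See also W.~S.~Massey, T\^ohoku Math. J. 14 (1962), 73--79.}\\[2mm]
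\textit{Let $F$ be a $C^2$ isometric immersion of a flat surface in $\R^3$, and let $q$ be an interior point at which the second fundamental form does not vanish. Then there is a geodesic through $q$, continued in each direction until it reaches the boundary or else indefinitely, which $F$ maps isometrically into a straight line.}\\[2mm]
We call this geodesic the \textit{ruling} through $q$. A point at which the second fundamental form vanishes is called \textit{planar}.

The map $F$ does not increase distances. Therefore any arc that it maps isometrically onto a straight segment is a shortest path of the surface. This has two consequences.
\begin{itemize}
\item[I.] Every subarc of a ruling is a shortest path. In particular, on a compact surface a ruling reaches the boundary in both directions.
\item[II.] Every geodesic arc $c$ consisting of planar points is a shortest path, since $(F\circ c)''=0$ along it.
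\end{itemize}
Hence no such immersion exists if the surface contains a geodesic arc that is not shortest and through none of whose points a ruling can pass. We construct three surfaces of this kind. For now their boundaries may have corners.

\paragraph*{§16}
The first is a wide Möbius band, the case covered by Halpern and Weaver. Take the quotient of $(\R/\Z)\times[-1,1]$ by $(u,z)\mapsto(u+\frac12,-z)$. A ruling through a point of the closed geodesic $z=0$ would have length at least $2$. But any two boundary points are at distance at most $\frac12$. So no ruling meets this closed geodesic, and a closed geodesic is not a shortest path.

The second is the torus $\R^2/\Z^2$ with the square $|u|,|z|<\frac1{10}$ removed. A ruling through a point of the closed geodesic $z=\frac12$ would have length at least $\frac45$. But any two boundary points are at distance at most $\frac25$, and we conclude in the same way.

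\paragraph*{§17}
For a plane domain we use a different obstruction. Choose
\[
0<\gamma\le\frac1{10},\qquad H\ge1+\frac{10}{\gamma}.
\]
Take two copies $C$ and $C'$ of the flat cylinder $(\R/\Z)\times[0,H]$, and the plane region
\[
W=\Bigl\{\frac1{10}\le r\le\frac9{10},\quad 0\le\varphi\le\gamma\Bigr\}
\]
in polar coordinates. Glue the point of radius $r$ on the edge $\varphi=0$ to the point $(r,0)$ of $C$. Glue the point of radius $r$ on the edge $\varphi=\gamma$ to the point $(r,0)$ of $C'$.

Both gluings are isometries between geodesic arcs, so the result is a flat surface $T$. It consists of two annuli joined by one band, and is therefore homeomorphic to a plane domain with three boundary curves.

\paragraph*{§18}
Suppose that $T$ has a $C^2$ isometric immersion, and that a ruling passes through a point of the geodesic arc
\[
J=\Bigl[\frac15,\frac45\Bigr]\times\{1\}\subset C.
\]
A straight segment in either cylinder can be a shortest path only if it advances by at most $\frac12$ around the cylinder. So the ruling is not horizontal, and in one direction it reaches the far end of $C$. Its angle $\psi$ with the axis of $C$ therefore satisfies
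\[
|\psi|\le|\tan\psi|\le\frac1{2(H-1)}\le\frac{\gamma}{20}\le\frac1{200}.
\]

In the other direction the ruling reaches the near end of $C$ at a point $(\rho,0)$ with $0.19<\rho<0.81$. There it enters $W$. With the appropriate choice of sign for $\psi$, its polar equation is
\[
r=\frac{\rho\cos\psi}{\cos(\varphi+\psi)}.
\]
For $0\le\varphi\le\gamma$ both cosines lie between $0.99$ and $1$, so $0.18<r<0.82$. The ruling thus crosses $W$ without meeting the boundary and enters $C'$ at the angle $\gamma+\psi$ to its axis. It must then continue to the far end of $C'$, advancing around that cylinder by
\[
H\tan(\gamma+\psi)\ge\frac{19}{20}H\gamma>9.
\]
This contradicts the bound $\frac12$.

So no ruling meets $J$. Yet $J$ is not a shortest path: it has length $\frac35$, while its ends are joined by the complementary arc of length $\frac25$. By §15, the surface $T$ has no $C^2$ isometric immersion in $\R^3$.

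\paragraph*{§19}
By the classification of surfaces, every surface other than the disc is a boundary connected sum of annuli, Möbius bands and tori with one hole. Unless it is itself an annulus, it has among its summands a Möbius band, a torus with one hole, or two annuli.

Give that part the metric of §16 or §17. Give each further summand the metric of a cylinder or one of the metrics of §16. Join the parts by flat rectangles glued along short geodesic arcs of their boundaries, away from existing corners. All corners of the resulting flat surface have interior angle $3\pi/2$, so they can be rounded off by adding small plane pieces.

We obtain a flat surface of the required type with smooth boundary. An isometric immersion of it would restrict to one of a surface in §16 or §17, and so none exists. Together with §14, this gives the complete solution:\\[2mm]
\textit{Let $S$ be a compact connected surface with nonempty boundary. If $S$ is a disc or an annulus, every smooth flat metric on $S$ is induced by a smooth embedding in $\R^3$. In every other case, $S$ carries a smooth flat metric that is induced by no $C^2$ immersion in $\R^3$.}

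\paragraph*{§20}
For a numerical example, take
\[
\gamma=\frac1{10},\qquad H=101.
\]
The surface $T$ then consists of two tubes of circumference $1$ and length $101$, joined along four fifths of their rims by a wedge of angle $\frac1{10}$. Its holonomy is generated by two translations of length $1$ whose directions differ by that angle. Thus the embedding theorem for annuli fails for domains with three boundary curves even when the holonomy consists only of translations.

\end{document}
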